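\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\norm}[1]{\|#1\|}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\BB}{\mathbb B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\BMO}{\mathrm{BMO}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\slim}{s-lim}

\title[Wave operators for bi-Schr\"odinger operators]{A short proof of the $L^p$-boundedness of wave operators for bi-Schr\"odinger operators on the line}
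\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Mizutani, Wan and Yao on the $L^p$, weighted $L^p$ and endpoint bounds for the wave operators of $H=\Delta^2+V(x)$ on $\R$. The proof uses no threshold expansion of the resolvent, and it treats the regular and resonant cases together. Green's identity and a dimension count in $\CC^2$ show that the generalized eigenfunctions solve a linear system which remains invertible at zero energy. Consequently, up to the identity and a Schur kernel, the wave operators are built from two explicit Calder\'on--Zygmund operators. The argument needs only $|V(x)|\lesssim\jb x^{-\mu}$ with $\mu>11$, and it gives the weak $(1,1)$ bounds without the earlier compact support and finite rank hypotheses.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
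Consider the self-adjoint operator $H=\Delta^2+V(x)$ on $L^2(\R)$, where $\Delta^2=d^4/dx^4$ and $V$ is a real function with $|V(x)|\lesssim\jb x^{-\mu}$. When $\mu>1$, the \emph{wave operators}
$$
W_\pm=\slim_{t\to\pm\infty}e^{itH}e^{-it\Delta^2}
$$
exist and are complete \cite{Agmon,Kuroda}. Since $f(H)P_{\mathrm{ac}}(H)=W_\pm f(\Delta^2)W_\pm^*$, bounds for $W_\pm$ and $W_\pm^*$ turn estimates for Fourier multipliers into estimates for functions of $H$.

Mizutani--Wan--Yao \cite[Theorem 1.3]{MWY} proved such bounds on $L^p$ for $1<p<\infty$, together with weighted and endpoint versions. Their starting point is a set of three low energy resolvent expansions from Soffer--Wu--Yao \cite{SWY}, one for each type of threshold. These split the low energy part of $W_-$ into $9$, $12$ or $19$ integral operators, which are then estimated. The aim of this paper is to prove the whole theorem by one elementary argument which uses neither the expansions nor the splitting.

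\subsection{Main results}
The types of threshold are defined as follows \cite{SWY,MWY}. We write $L^2_s=\jb x^{-s}L^2(\R)$.

\begin{definition}\label{def}
Let $N_\sigma$ be the space of distributional solutions of $H\phi=0$ lying in $\bigcap_{s>\sigma}L^2_{-s}$. Zero is a \emph{regular point} of $H$ if $N_{3/2}=\{0\}$, a \emph{first kind resonance} if $N_{3/2}\ne\{0\}=N_{1/2}$, and a \emph{second kind resonance} if $N_{1/2}\neq\{0\}=N_{1/2}\cap L^2$.
\end{definition}

We shall use only one consequence of this definition. Bounded solutions belong to $N_{1/2}$, so in the first two cases $H\phi=0$ has no bounded solution other than $0$.

\begin{theorem}\label{thm_main}
Suppose that $|V(x)|\lesssim\jb x^{-\mu}$ with $\mu>11$ and that $H$ has no eigenvalue in $(0,\infty)$.
\begin{itemize}
\item[(1)] $W_\pm,W_\pm^*\in\BB(L^p)\cap\BB(L^1,L^{1,\infty})$ for every $1<p<\infty$.
\item[(2)] $W_\pm\in\BB(\cH^1,L^1)$ and $W_\pm^*\in\BB(L^\infty,\BMO)$. When zero is a regular point or a first kind resonance, we also have $W_\pm^*\in\BB(\cH^1,L^1)$ and $W_\pm\in\BB(L^\infty,\BMO)$.
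\item[(3)] Let $W$ be any of $W_\pm,W_\pm^*$, and let $\tau f(x)=f(-x)$. For $1<p<\infty$ and $w\in A_p$,
$$
\norm{Wf}_{L^p(w)}\lesssim[w]_{A_p}^{\max\{1,1/(p-1)\}}\big(\norm f_{L^p(w)}+\norm{\tau f}_{L^p(w)}\big),
$$
and for $w\in A_1$,
$$
\norm{Wf}_{L^{1,\infty}(w)}\lesssim[w]_{A_1}(1+\log[w]_{A_1})\big(\norm f_{L^1(w)}+\norm{\tau f}_{L^1(w)}\big),
$$
with constants independent of $w$. For even $w$ these give $W\in\BB(L^p(w))$ and $W\in\BB(L^1(w),L^{1,\infty}(w))$, respectively.
\end{itemize}
\end{theorem}

\begin{remark}
Theorem \ref{thm_main} contains \cite[Theorem 1.3]{MWY}, which assumes $\mu>15$, $21$ or $29$ in the three cases of Definition \ref{def}. There the weak $(1,1)$ bound in (1) also requires $V$ to have compact support, and the one in (3) requires zero to be regular and a coefficient of the resolvent expansion to have finite rank. We do not claim that $\mu>11$ is optimal.
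\end{remark}

All of these bounds are read off from the following formula. We say that an integral operator is \emph{of Schur type} if its kernel is $O(\jb{|x|-|y|}^{-2})$.

\begin{theorem}\label{thm_structure}
Under the assumptions of Theorem \ref{thm_main},
\begin{equation}\label{structure}
W_-=\Id+T_1+T_2\tau+\phi_1T_3+\phi_2T_4+S,
\end{equation}
where $T_1,\dots,T_4$ are Calder\'on--Zygmund operators, $S$ is of Schur type, and $\phi_1,\phi_2$ are bounded solutions of $H\phi=0$, acting by multiplication.
\end{theorem}

\subsection{Related backgrounds}
For $-\Delta+V$ on $\R$, the $L^p$-boundedness was proved by Weder \cite{Weder}, Artbazar--Yajima \cite{ArYa} and D'Ancona--Fanelli \cite{DaFa} with Jost functions. Formula \eqref{structure} is a fourth-order counterpart of Weder's decomposition, in which zero energy solutions multiply Hilbert transforms; see also \cite{KeRi,HuYa}. For higher order equations the exponentially growing modes make Jost functions harder to use, as discussed in \cite{MWY}. Comech--Pekmez \cite{CoPe} construct them for exponentially decaying potentials. We use the Volterra equation of Jost theory only at zero energy, where there is no exponential growth.

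Apart from \cite{MWY}, the closest work is that of Cheng--Soffer--Wu--Yao \cite{CSWY} on $(-\Delta)^m+V$ in low odd dimensions. For $\Delta^2+V$ on $\R$, their main theorem gives $W_\pm\in\BB(L^p)$, $1<p<\infty$, for $\mu>11$, $15$ or $19$ in the three cases. That proof also rests on resolvent expansions which depend on the type of the threshold.

Several ideas below come from elsewhere. The kernels of Schur type, their estimate by two integrations by parts, and the use of $\tau$ to reach Calder\'on--Zygmund theory are taken from \cite{MWY}. Our high energy argument is a variant of the one given there. For second-order operators it is well known that at low energy a potential acts as a point interaction determined by the zero energy solutions \cite{AGH,GoHr}, and this picture motivates Section \ref{sec_low}. Adding finitely many unknowns and equations to obtain an invertible system is in the spirit of Grushin problems \cite{SjZw}.

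\subsection{The outline of the proof}
The wave operator is a superposition of generalized eigenfunctions $u_\lambda$, and the difficulty is to control $u_\lambda$ as $\lambda\to0$, where the free resolvent is of size $\lambda^{-3}$. Four integrations by parts turn the Lippmann--Schwinger equation into
$$
Au_\lambda=e^{i\lambda x}+g_\lambda(\lambda x)+O(\lambda)u_\lambda .
$$
Here $A$ is an invertible Volterra operator independent of $\lambda$. All negative powers of $\lambda$ are contained in $g_\lambda$, which lies in a fixed four-dimensional space of outgoing waves.

We treat $g_\lambda$ as a new unknown. Green's identity against the four solutions of $H\phi=0$ supplies four new equations. At $\lambda=0$ the enlarged system is triangular, and its $4\times4$ block is invertible for \emph{every} $V$ (Lemma \ref{lem_key}). Hence $(u_\lambda,g_\lambda)$ is $C^2$ up to $\lambda=0$. Its value at $0$ gives the singular integrals in \eqref{structure}, and the rest is of Schur type.

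We quote only the stationary scattering theory at positive energies (Subsection \ref{sub_stat}) and the standard harmonic analysis in Appendix \ref{app}.

\subsection{Organization of the paper}
Section \ref{sec_pre} introduces $u_\lambda$ and $A$. Section \ref{sec_int} estimates the integral operators that we need and deduces Theorem \ref{thm_main} from Theorem \ref{thm_structure}. Sections \ref{sec_low} and \ref{sec_high} prove the low and high energy parts of Theorem \ref{thm_structure}. The assumptions of Theorem \ref{thm_main} are in force throughout.

\subsection{Notations}
\begin{itemize}
\item $\jb x=(1+|x|^2)^{1/2}$ and $\widehat f(k)=\int e^{-iky}f(y)dy$. The inner product $(a,b)$ of $\CC^2$ is linear in $a$.
\item $\BB(X,Y)$ denotes the bounded operators from $X$ to $Y$, and $T_K$ is the operator with kernel $K$.
\item $\cH^1$ is the real Hardy space, whose dual is $\BMO$. Operators are defined first on $L^2$. They are extended to $L^\infty$ by this duality, and to the other spaces by density.
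\item $X$ is the Banach space of continuous functions on $\R\setminus\{0\}$ with $\norm u_X=\sup\jb x^{-3}|u(x)|<\infty$, and $Y=L^1(\R,\jb x^3dx)$.
\item $\cO$ is the four-dimensional space of \emph{outgoing waves}
\begin{equation}\label{outgoing}
g(s)=a_\pm e^{i|s|}+b_\pm e^{-|s|}\quad\text{for }\pm s>0,\qquad a_\pm,b_\pm\in\CC.
\end{equation}
\item $\gamma_jf=\big(f^{(j)}(+0),(-1)^jf^{(j)}(-0)\big)\in\CC^2$ for $0\le j\le3$.
\end{itemize}

\section{Preliminaries}\label{sec_pre}

\subsection{Stationary representation}\label{sub_stat}
We use the following facts from short-range scattering theory (see \cite{Agmon,Kuroda} and \cite[Chapter XIV]{Hor}). As $H$ has no positive eigenvalue, the limits
$$
R_0^+(\lambda^4)=(\Delta^2-\lambda^4-i0)^{-1},\qquad R_V^+(\lambda^4)=(H-\lambda^4-i0)^{-1}
$$
exist in $\BB(L^2_s,L^2_{-s})$ for $\lambda>0$ and $s>1/2$. Moreover, if $\widehat f\in C_0^\infty(\R\setminus\{0\})$, then
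\begin{equation}\label{stationary}
W_-f(x)=\frac1{2\pi}\int u_k(x)\widehat f(k)dk,\qquad u_k=\big(\Id-R_V^+(k^4)V\big)e^{ikx}.
\end{equation}
The free resolvent is the convolution with $\lambda^{-3}G(\lambda\,\cdot)$, where
$$
G(s)=\tfrac14\big(ie^{i|s|}-e^{-|s|}\big).
$$
The distributional derivatives of $G$ satisfy $G^{(j)}\in\cO$ for $0\le j\le3$, and $G^{(4)}=G+\delta$.

By the resolvent equations, $\Id+R_0^+(\lambda^4)V$ is invertible on $L^2_{-4}$, with inverse $\Id-R_V^+(\lambda^4)V$. We have $X\subset L^2_{-4}$, and $R_0^+(\lambda^4)V$ maps $L^2_{-4}$ to bounded continuous functions. So $\Id+R_0^+(\lambda^4)V$ is invertible on $X$ too, and $u_\lambda$ is the solution in $X$ of
\begin{equation}\label{LS}
u_\lambda+\lambda^{-3}G(\lambda\,\cdot)*(Vu_\lambda)=e^{i\lambda x},\qquad\lambda>0.
\end{equation}
In particular $Hu_\lambda=\lambda^4u_\lambda$, and $u_\lambda,\dots,u_\lambda'''$ are bounded for each fixed $\lambda>0$.

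For a function $r(x,\lambda)$, set
$$
\Op(r)f(x)=\frac1{2\pi}\int_0^\infty r(x,\lambda)\widehat f(\lambda)d\lambda .
$$
If $r(x,\cdot)$ is integrable, the kernel of $\Op(r)$ is $\frac1{2\pi}\int_0^\infty r(x,\lambda)e^{-i\lambda y}d\lambda$. Let $\Omega=\Op(u_\lambda(x)-e^{i\lambda x})$. Let $\widetilde\Omega$ be the same operator for $\tau H\tau=\Delta^2+V(-x)$, which also satisfies our assumptions. Separating $k>0$ from $k<0$ in \eqref{stationary}, we get
\begin{equation}\label{reflection}
W_-=\Id+\Omega+\tau\widetilde\Omega\tau .
\end{equation}
Fix $\chi\in C_0^\infty((-\lambda_0,\lambda_0))$ equal to $1$ near $0$, where $\lambda_0>0$ is given by Proposition \ref{prop_low} below. Then $\Omega=\Omega^L+\Omega^H$ with
$$
\Omega^L=\Op\big(\chi(\lambda)(u_\lambda-e^{i\lambda x})\big),\qquad
\Omega^H=\Op\big((1-\chi(\lambda))(u_\lambda-e^{i\lambda x})\big).
$$

Differentiability in $\lambda$ will always come from the next lemma. At $\lambda=0$ we read $F(\lambda x)$ as the step function equal to $F(\pm0)$ for $\pm x>0$.

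\begin{lemma}\label{lem_smooth}
Let $F\in\cO$ or $F(s)=e^{is}$. Then $\lambda\mapsto F(\lambda\,\cdot)$ belongs to $C^2([0,\infty);X)$, and its derivatives of order $0,1,2$ are bounded. Moreover,
$$
\norm{u*v}_X+\Big|\int uv\,dx\Big|\lesssim\norm u_X\norm v_Y .
$$
\end{lemma}

\begin{proof}
We have $|\partial_\lambda^\ell F(\lambda x)|\lesssim\jb x^3$ for $0\le\ell\le3$, $\lambda\ge0$ and $x\ne0$, so Taylor's formula gives the first claim. The second follows from $\jb{x-z}\lesssim\jb x\jb z$.
\end{proof}

\subsection{A Volterra operator}
For $u\in X$ we define
$$
Bu(x)=\frac16\int_x^{\pm\infty}(y-x)^3V(y)u(y)dy\quad\text{for }\pm x>0,\qquad A=\Id+B.
$$
Then $(Bu)^{(4)}=Vu$ on each half-line, and $Bu,\dots,(Bu)'''$ have one-sided limits at $0$. Put $\rho(x)=\int_{|y|\ge|x|}\jb y^6|V(y)|dy$. Since $|y-x|\le|y|$ in the integral defining $Bu$,
\begin{equation}\label{B}
|(Bu)^{(j)}(x)|\le\rho(x)\norm u_X\lesssim\jb x^{7-\mu}\norm u_X,\qquad0\le j\le3 .
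\end{equation}
As $\mu>11$, both $B$ and $V$ belong to $\BB(X,Y)$.

We call a function a \emph{piecewise polynomial of degree $\le j$} if its restriction to each half-line is a polynomial of degree $\le j$.

\begin{lemma}\label{lem_Volterra}
The operator $A$ is invertible on $X$. The space $\cZ=\{\phi\in X\mid H\phi=0\text{ on }\R\}$ has dimension four. If $\phi\in\cZ$, then $A\phi$ is a piecewise polynomial of degree $\le3$, and $\phi',\phi'',\phi'''\in X$.
\end{lemma}

\begin{proof}
By induction, $|B^nu(x)|\le\rho(x)^n\norm u_X/n!$ for $n\ge1$, so the Neumann series for $A^{-1}$ converges. Away from the origin $(A\phi)^{(4)}=H\phi$. Thus $A$ maps the solutions in $X$ of $H\phi=0$ on $\R\setminus\{0\}$ bijectively onto the eight-dimensional space of piecewise polynomials of degree $\le3$. Matching $\phi,\dots,\phi'''$ at $0$ imposes four linear conditions, so $\dim\cZ\ge4$. Equality holds because the equation has order four. The last claim follows from $\phi=A\phi-B\phi$ and \eqref{B}.
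\end{proof}

\begin{lemma}[Green's identity]\label{lem_Green}
Let $\lambda\ge0$ and $Hu=\lambda^4u$ on $\R$, with $u,\dots,u'''\in X$. Then for every $\phi\in\cZ$,
\begin{equation}\label{Green}
\sum_{j=0}^3(-1)^j(\gamma_{3-j}Au,\gamma_jA\phi)=-\lambda^4\int u\,\overline{B\phi}\,dx .
\end{equation}
\end{lemma}

\begin{proof}
Let $[f,h]=\sum_{j=0}^3(-1)^jf^{(3-j)}\overline{h^{(j)}}$, so that $[f,h]'=f^{(4)}\overline h-f\overline{h^{(4)}}$. Put $D=[Au,A\phi]-[u,\phi]$. Away from $0$ we have $(Au)^{(4)}=\lambda^4u$ and $(A\phi)^{(4)}=0$. Since $V$ is real, $[u,\phi]'=\lambda^4u\overline\phi$. Hence $D'=\lambda^4u\overline{B\phi}$ on $\R\setminus\{0\}$. By \eqref{B},
$$
D=[Bu,\phi]+[Au,B\phi]=O(\jb x^{10-\mu})\to0\quad\text{as }|x|\to\infty .
$$
So $D(+0)-D(-0)$ equals the right side of \eqref{Green}. It also equals the left side, because $[u,\phi]$ is continuous at $0$.
\end{proof}

\section{Boundedness of some integral operators}\label{sec_int}

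\subsection{Kernels of Schur type}
Let $\cN$ be the space of $\beta\in C^2([0,\infty))$ with
$$
\beta(0)=0,\qquad\norm\beta_\cN:=\int_0^\infty\big(|\beta|+|\beta'|+|\beta''|\big)d\lambda<\infty .
$$
For such $\beta$,
\begin{equation}\label{ibp}
\Big|\int_0^\infty e^{i\lambda\zeta}\beta(\lambda)d\lambda\Big|\lesssim\jb\zeta^{-2}\norm\beta_\cN,\qquad\im\zeta\ge0 .
\end{equation}
This is clear for $|\zeta|\le1$. For $|\zeta|>1$, two integrations by parts show that the integral equals $-\zeta^{-2}\big(\beta'(0)+\int_0^\infty e^{i\lambda\zeta}\beta''d\lambda\big)$, and $|\beta'(0)|\le\norm{\beta''}_{L^1}$.

\begin{lemma}\label{lem_Schur}
$\Op(r)$ is of Schur type in each of the following cases:
\begin{itemize}
\item[(a)] $r=\beta(\lambda)g(\lambda x)$ with $\beta\in\cN$ and $g\in\cO$;
\item[(b)] $r=\int G(\lambda(x-z))\beta(z,\lambda)dz$ with $\beta(z,\cdot)\in\cN$ and $\int\jb z^2\norm{\beta(z,\cdot)}_\cN dz<\infty$;
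\item[(c)] $r(x,\cdot)\in\cN$ and $\norm{r(x,\cdot)}_\cN\lesssim\jb x^{-2}$.
\end{itemize}
\end{lemma}

\begin{proof}
For $t\ge0$, both $\zeta=t-y$ and $\zeta=it-y$ satisfy $\im\zeta\ge0$ and $|\zeta|\ge|t-|y||$. Thus (a) follows from \eqref{ibp} with $t=|x|$. For (b), take $t=|x-z|$ and integrate in $z$, using $\jb{|x-z|-|y|}^{-2}\lesssim\jb z^2\jb{|x|-|y|}^{-2}$. In case (c), \eqref{ibp} with $\zeta=-y$ bounds the kernel by $C\jb x^{-2}\jb y^{-2}\lesssim\jb{|x|-|y|}^{-2}$.
\end{proof}

\subsection{Two Calder\'on--Zygmund kernels}

\begin{lemma}\label{lem_CZ}
The following are Calder\'on--Zygmund operators:
$$
T_{K_1}=\Op\big(\chi(\lambda)\mathbf 1_{\{x>0\}}(e^{i\lambda x}-e^{-\lambda x})\big),\qquad
T_{K_2}=\Op\big(\chi(\lambda)e^{-\lambda|x|}\big).
$$
\end{lemma}

\begin{proof}
With $\kappa(\zeta)=\frac1{2\pi}\int_0^\infty e^{i\lambda\zeta}\chi(\lambda)d\lambda$, the kernels are
$$
K_2(x,y)=\kappa(i|x|-y),\qquad K_1(x,y)=\mathbf 1_{\{x>0\}}\big(\kappa(x-y)-K_2(x,y)\big).
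$$
For $\im\zeta\ge0$, one integration by parts gives $|\kappa(\zeta)|\lesssim\jb\zeta^{-1}$, and \eqref{ibp} with $\beta=\lambda\chi$ gives $|\kappa'(\zeta)|\lesssim\jb\zeta^{-2}$. Since $|i|x|-y|\gtrsim|x|+|y|\ge|x-y|$, we obtain
$$
|K_j(x,y)|\lesssim\jb{x-y}^{-1},\qquad|\nabla K_j(x,y)|\lesssim\jb{x-y}^{-2}\qquad(x\ne0).
$$
Both kernels are continuous across $x=0$; for $K_1$ this holds because $K_2(0,y)=\kappa(-y)$. Hence they are standard kernels. As $|K_2|\lesssim(|x|+|y|)^{-1}$, Hilbert's inequality gives $T_{K_2}\in\BB(L^2)$. Convolution with $\kappa$ is a bounded Fourier multiplier, so $T_{K_1}\in\BB(L^2)$ as well.
\end{proof}

\subsection{Reduction to the structure formula}

\begin{proof}[Proof of Theorem \ref{thm_main}, assuming Theorem \ref{thm_structure}]
Complex conjugation intertwines $W_+$ and $W_-$, so we consider only $W_-$. The adjoint of \eqref{structure} is
\begin{equation}\label{adjoint}
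W_-^*=\Id+T_1^*+(\tau T_2^*\tau)\tau+T_3^*\overline{\phi_1}+T_4^*\overline{\phi_2}+S^* .
\end{equation}
Here $T_j^*$ and $\tau T_2^*\tau$ are Calder\'on--Zygmund operators. So is the convolution $T_0$ with $\jb x^{-2}$. Since $||x|-|y||=\min_\pm|x\pm y|$, we have
$$
|Sf|+|S^*f|\lesssim T_0|f|+T_0|\tau f| .
$$
Multiplication by a bounded function is bounded on $L^p(w)$ and on $L^{1,\infty}(w)$, uniformly in $w$. Applying Theorem \ref{thm_CZ} to each term of \eqref{structure} and \eqref{adjoint}, we therefore obtain (3). The choice $w=1$ gives (1).

The operators $\Id$, $S$, $S^*$ and $\phi_j$ are bounded on $L^1$, and $\tau$ is bounded on $\cH^1$. By Theorem \ref{thm_CZ}, every term of \eqref{structure} is then bounded from $\cH^1$ to $L^1$. If zero is regular or a first kind resonance, then $\phi_1=\phi_2=0$, and the same is true of \eqref{adjoint}. The $L^\infty$-$\BMO$ bounds in (2) follow by duality.
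\end{proof}

\section{Low energy estimate}\label{sec_low}
The goal of this section is the following description of $\Omega^L$.

\begin{theorem}\label{thm_low}
There are $a_\pm\in\CC$, a bounded solution $\phi$ of $H\phi=0$ and an operator $S$ of Schur type such that
$$
\Omega^L=a_+T_{K_1}+a_-\tau T_{K_1}+(\phi-1)T_{K_2}+S .
$$
\end{theorem}

\subsection{Zero energy solutions}
We sort the zero energy solutions by their growth. For $0\le j\le3$, let $\cZ_j$ consist of those $\phi\in\cZ$ for which $A\phi$ has degree $\le j$, and let $\cZ_{-1}=\{0\}$. The leading coefficients at $\pm\infty$ are recorded by the subspace
$$
E_j=\{\gamma_jA\phi\mid\phi\in\cZ_j\}\subset\CC^2 .
$$
The kernel of $\gamma_jA$ on $\cZ_j$ is $\cZ_{j-1}$, so Lemma \ref{lem_Volterra} gives
\begin{equation}\label{dim}
\dim E_0+\dim E_1+\dim E_2+\dim E_3=4 .
\end{equation}
We can thus choose $d_n\in\{0,1,2,3\}$ and $\psi_n\in\cZ_{d_n}$, $1\le n\le4$, so that for each $j$ the vectors $\gamma_jA\psi_n$ with $d_n=j$ form a basis of $E_j$.

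\begin{lemma}\label{lem_key}
The linear map
$$
\Lambda:\cO\to\CC^4,\qquad\Lambda g=\big((\gamma_{3-d_n}g,\gamma_{d_n}A\psi_n)\big)_{1\le n\le4},
$$
is invertible.
\end{lemma}

\begin{proof}
Apply \eqref{Green} with $\lambda=0$, $u\in\cZ_{3-j}$ and $\phi\in\cZ_j$. Only the $j$-th term of the sum can be nonzero, so $E_{3-j}\perp E_j$. Hence $\dim E_0+\dim E_3\le2$ and $\dim E_1+\dim E_2\le2$. By \eqref{dim} both are equalities, that is,
$$
E_{3-j}=E_j^\perp,\qquad0\le j\le3 .
$$
Suppose that $\Lambda g=0$. Then $\gamma_{3-j}g\in E_j^\perp=E_{3-j}$ for every $j$, and therefore $\gamma_3g\perp\gamma_0g$ and $\gamma_1g\perp\gamma_2g$. Write $g$ as in \eqref{outgoing} and put $a=(a_+,a_-)$, $b=(b_+,b_-)$. Then $\gamma_jg=i^ja+(-1)^jb$, so
\begin{align*}
0&=(\gamma_3g,\gamma_0g)+(\gamma_1g,\gamma_2g)\\
&=(-ia-b,a+b)+(ia-b,-a+b)=-2i|a|^2-2|b|^2 .
\end{align*}
Thus $g=0$. Since $\dim\cO=4$, the lemma follows.
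\end{proof}

\subsection{Eigenfunctions near zero energy}

\begin{proposition}\label{prop_low}
For each $\lambda>0$ there is $g_\lambda\in\cO$ such that $(u,g)=(u_\lambda,g_\lambda)$ satisfies
\begin{equation}\label{system1}
Au=e^{i\lambda x}+g(\lambda x)-\lambda\,G(\lambda\,\cdot)*Bu .
\end{equation}
For some $\lambda_0>0$, the map $\lambda\mapsto(u_\lambda,g_\lambda)$ extends to an element of $C^2([0,\lambda_0];X\times\cO)$.
\end{proposition}

\begin{proof}
\emph{Step 1: Proof of \eqref{system1}.} Let $\lambda>0$ and $u=u_\lambda$. As distributions on $\R$,
$$
Vu=(Bu)^{(4)}-\sum_{j=0}^3c_j\delta^{(j)},
$$
where $c_j$ is the jump of $(Bu)^{(3-j)}$ at $0$. We convolve this with $\lambda^{-3}G(\lambda\,\cdot)$ and move the derivatives onto $G$; by \eqref{B} there are no boundary terms at infinity. Since $G^{(4)}=G+\delta$, we get
$$
\lambda^{-3}G(\lambda\,\cdot)*(Vu)=Bu+\lambda\,G(\lambda\,\cdot)*Bu-g_\lambda(\lambda\,\cdot),
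$$
where $g_\lambda=\sum_jc_j\lambda^{j-3}G^{(j)}\in\cO$. Now \eqref{LS} becomes \eqref{system1}.

\emph{Step 2: Four more equations.} By \eqref{system1}, $\gamma_jAu=\lambda^jU_j$ for $0\le j\le3$, where
\begin{equation}\label{U}
U_j=\gamma_jg+\Big(i^j-\lambda\int G^{(j)}(-\lambda z)Bu(z)dz\Big)\big(1,(-1)^j\big)\in\CC^2 .
\end{equation}
Insert this into \eqref{Green} with $\phi=\psi_n$. The terms with $j>d_n$ vanish, so multiplication by $(-1)^{d_n}\lambda^{d_n-3}$ leaves no negative power of $\lambda$:
\begin{equation}\label{system2}
\sum_{j=0}^{d_n}(-\lambda)^{d_n-j}(U_{3-j},\gamma_jA\psi_n)=(-\lambda)^{d_n+1}\int u\,\overline{B\psi_n}\,dx,\qquad1\le n\le4 .
\end{equation}

\emph{Step 3: Inversion.} Regard \eqref{system1} and \eqref{system2}, with $U_j$ defined by \eqref{U}, as equations for an unknown pair $(u,g)\in X\times\cO$. Collect the terms containing $u$ or $g$ on the left and the others on the right. This gives a linear system
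$$
L(\lambda)(u,g)=h(\lambda),\qquad L(\lambda)\in\BB(X\times\cO,X\times\CC^4).
$$
The parameter $\lambda$ enters only through nonnegative integer powers and through dilates of $e^{is}$ and of elements of $\cO$. Since $B\in\BB(X,Y)$, Lemma \ref{lem_smooth} shows that $L$ and $h$ are $C^2$ in norm on $[0,\infty)$. At $\lambda=0$,
$$
L(0)(u,g)=\big(Au-g(+0)\mathbf 1_{\{x>0\}}-g(-0)\mathbf 1_{\{x<0\}},\ \Lambda g\big).
$$
This operator is triangular, and it is invertible by Lemmas \ref{lem_Volterra} and \ref{lem_key}. So $L(\lambda)^{-1}$ exists and is $C^2$ on some interval $[0,\lambda_0]$. By Steps 1 and 2, $(u_\lambda,g_\lambda)=L(\lambda)^{-1}h(\lambda)$ for $0<\lambda\le\lambda_0$, which gives the extension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_low}]
Let $(\phi,g_0)$ be the value of the extension at $\lambda=0$, and let $a_\pm,b_\pm$ be the coefficients of $g_0$ in \eqref{outgoing}. Letting $\lambda\to0$ in $Hu_\lambda=\lambda^4u_\lambda$ and in \eqref{system1}, we find that $H\phi=0$ and
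$$
\phi+B\phi=1+a_\pm+b_\pm\quad\text{for }\pm x>0 .
$$
Thus $\phi$ is bounded, by \eqref{B}. With this identity, \eqref{system1} can be rewritten for $\pm x>0$ as
$$
u_\lambda(x)-e^{i\lambda x}=a_\pm\big(e^{i\lambda|x|}-e^{-\lambda|x|}\big)+(\phi(x)-1)e^{-\lambda|x|}+r_1+r_2+r_3,
$$
where
$$
r_1=(g_\lambda-g_0)(\lambda x),\qquad r_2=-\lambda\,G(\lambda\,\cdot)*Bu_\lambda,\qquad r_3=e^{-\lambda|x|}B\phi-Bu_\lambda .
$$
The first two terms contribute $a_+T_{K_1}+a_-\tau T_{K_1}+(\phi-1)T_{K_2}$ to $\Omega^L$. It remains to check that Lemma \ref{lem_Schur} applies to each $\chi r_j$.

The four coefficients of $g_\lambda-g_0$ are $C^2$ in $\lambda$ and vanish at $0$, so $\chi r_1$ is a sum of four terms as in (a). By \eqref{B} and Proposition \ref{prop_low},
$$
|\partial_\lambda^\ell Bu_\lambda(z)|\lesssim\jb z^{7-\mu}\le\jb z^{-4},\qquad0\le\ell\le2,\quad0\le\lambda\le\lambda_0 .
$$
Hence (b) applies to $\chi r_2$, with $\beta(z,\lambda)=-\lambda\chi(\lambda)Bu_\lambda(z)$. Finally, $r_3$ vanishes at $\lambda=0$, and $|\partial_\lambda^\ell r_3|\lesssim\jb x^2\jb x^{-4}$ for $\ell\le2$. So (c) applies to $\chi r_3$.
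\end{proof}

\section{High energy estimate}\label{sec_high}

\begin{theorem}\label{thm_high}
The operator $\Omega^H$ is of Schur type.
\end{theorem}

\begin{proof}
Choose $c>0$ with $\chi=1$ on $[0,2c]$. Since $V\in\BB(X,Y)$, Lemma \ref{lem_smooth} shows that $R_0^+(\lambda^4)V$ is a $C^2$ function of $\lambda\ge c$ with values in $\BB(X)$, and that its derivatives of order $0,1,2$ are $O(\lambda^{-3})$. The inverse of $\Id+R_0^+(\lambda^4)V$ on $X$ exists by Subsection \ref{sub_stat}. It is continuous in $\lambda$ and tends to $\Id$ as $\lambda\to\infty$, so it is bounded on $[c,\infty)$. The formula $(M^{-1})'=-M^{-1}M'M^{-1}$ then bounds its first two derivatives. By \eqref{LS} and Lemma \ref{lem_smooth},
$$
\norm{\partial_\lambda^\ell u_\lambda}_X\lesssim1,\qquad0\le\ell\le2,\quad\lambda\ge c .
$$
Again by \eqref{LS}, $(1-\chi)(u_\lambda-e^{i\lambda x})$ has the form in Lemma \ref{lem_Schur} (b), with
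$$
\beta(z,\lambda)=-(1-\chi(\lambda))\lambda^{-3}V(z)u_\lambda(z).
$$
Since $\norm{\beta(z,\cdot)}_\cN\lesssim\jb z^{3-\mu}$, that lemma applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_structure}]
By Theorems \ref{thm_low} and \ref{thm_high}, modulo an operator of Schur type,
$$
\Omega\equiv(a_+T_{K_1}-T_{K_2})+(a_-\tau T_{K_1}\tau)\tau+\phi\,T_{K_2}.
$$
A formula of the same form holds for $\widetilde\Omega$, with a bounded solution $\widetilde\phi$ of $\tau H\tau\widetilde\phi=0$. Conjugation by $\tau$ preserves the class of Calder\'on--Zygmund operators and the class of operators of Schur type. So \eqref{reflection} and Lemma \ref{lem_CZ} give \eqref{structure}, with $\phi_1=\phi$ and $\phi_2=\tau\widetilde\phi$, on all $f$ with $\widehat f\in C_0^\infty(\R\setminus\{0\})$. Both sides are bounded on $L^2$, and hence they agree on $L^2$. This proves Theorem \ref{thm_structure}, and with it Theorem \ref{thm_main}.
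\end{proof}

\appendix
\section{Facts on Calder\'on--Zygmund operators}\label{app}
A weight $w$ on $\R$ belongs to $A_p$, $1\le p<\infty$, if
$$
[w]_{A_p}=\sup_I\Big(\frac1{|I|}\int_Iw\Big)\Big(\frac1{|I|}\int_Iw^{-1/(p-1)}\Big)^{p-1}<\infty .
$$
Here $I$ runs over bounded intervals, and for $p=1$ the second factor means $\norm{w^{-1}}_{L^\infty(I)}$. A kernel $K$ is \emph{standard} if $|K(x,y)|\lesssim|x-y|^{-1}$ and
$$
|K(x+h,y)-K(x,y)|+|K(x,y+h)-K(x,y)|\lesssim\frac{|h|}{|x-y|^2}\quad\text{for }2|h|<|x-y| .
$$
A \emph{Calder\'on--Zygmund operator} is an operator $T_K\in\BB(L^2)$ with a standard kernel. These operators form a vector space which is stable under $T\mapsto T^*$ and $T\mapsto\tau T\tau$. Hilbert's inequality, used in Lemma \ref{lem_CZ}, states that the kernel $(x+y)^{-1}$ defines a bounded operator on $L^2(0,\infty)$.

\begin{theorem}\label{thm_CZ}
Every Calder\'on--Zygmund operator $T$ belongs to $\BB(\cH^1,L^1)$ and satisfies
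\begin{align*}
\norm{Tf}_{L^p(w)}&\lesssim[w]_{A_p}^{\max\{1,1/(p-1)\}}\norm f_{L^p(w)},\qquad1<p<\infty,\\
\norm{Tf}_{L^{1,\infty}(w)}&\lesssim[w]_{A_1}(1+\log[w]_{A_1})\norm f_{L^1(w)},
\end{align*}
with constants independent of $w$.
\end{theorem}

The boundedness statements and the duality $(\cH^1)^*=\BMO$ are classical; see \cite{Grafakos}. The dependence on $[w]_{A_p}$ is due to Hyt\"onen \cite{Hytonen} for $p>1$ and to Lerner--Ombrosi--P\'erez \cite{LOP} for $p=1$. It is needed only for the explicit constants in Theorem \ref{thm_main} (3).

\end{document}
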